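# Long-distance stability and Raman-induced amplitude dynamics of $N$ soliton sequences in a single optical fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ periodic soliton sequences with frequency spacing $\Delta\beta$ in one optical fiber. Simulations with coupled nonlinear Schrödinger (NLS) equations have indicated that Kerr nonlinearity destroys such transmission after a finite distance, and that a waveguide coupler with strong frequency dependent loss is needed to go much further. We study the NLS equation for the total field, from which the coupled model is derived, and show that neither the coupler nor the strong loss is needed. For every $N$, we prove that at distance $z$ the field is within $Ce^{C\mu z}(\delta+\mu+1/\Delta\beta)$, in $L^2$, of $N$ undistorted sequences whose amplitudes obey the predator-prey model for Raman crosstalk. Here $\delta$ is the size of an arbitrary input perturbation with the period of the sequences, and $\mu$ is the crosstalk strength. With Kerr nonlinearity alone ($\mu=0$), the transmission is therefore stable at all distances. With Raman crosstalk, it is stable over any prescribed number of amplitude oscillations once $\delta$, $\mu$, and $1/\Delta\beta$ are small enough.

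**Keywords:** optical solitons, multichannel transmission, Raman crosstalk, transmission stability

## 1. Introduction

Wavelength-division multiplexing raises the capacity of an optical fiber by giving each pulse sequence its own carrier frequency [1,2]. The sequences travel at different group velocities, so each pulse collides repeatedly with pulses of the other channels. In a fiber loop the collisions never end, and the radiation they emit never leaves. It is therefore important to know how far the pulses can travel before losing their shape.

Two nonlinear processes act in the collisions. Kerr nonlinearity shifts the phases and positions of the solitons, and delayed Raman response moves energy from higher to lower frequencies. Nguyen and Peleg [3] used perturbation theory to describe the second effect by a predator-prey model for the $N$ amplitudes. The model predicts bounded oscillations when the gain in each channel is chosen appropriately.

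Peleg, Nguyen, and Tran [4] tested this prediction by simulating $N$ coupled NLS equations with $N=2,3,4$. They found that the model is accurate until radiative sidebands destroy the sequences. In a single fiber this happened at dimensionless distances between 340 and 550 with Kerr nonlinearity alone, and between 500 and 950 with Raman response and gain-loss. In a coupler of $N$ waveguides, each with strong loss outside a sliding frequency window, they reached distances between 3600 and 12050. Chakraborty, Peleg, and Nguyen [5] studied the sidebands further and described stable long-distance multichannel propagation in Kerr loops as an unresolved problem. Later work added nonlinear gain-loss [6] and extended the amplitude models to chaotic regimes [7].

These studies combine formal perturbation theory with simulations over finite distances. They also represent each channel by a separate field, although a single fiber carries only one. The equation for that one field is integrable when Raman response and gain-loss are absent [8,9]. Integrability does not by itself imply stability, since the periodic focusing NLS equation has many unstable solutions. One also needs estimates that do not deteriorate as the spacing, and with it the collision rate, increases.

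In this paper we obtain such estimates for any $N$, keeping all four-wave-mixing terms and all radiation. We show that the stable propagation distance in a single lossless Kerr fiber is infinite when the spacing is large. We then include Raman response and gain-loss, and derive the predator-prey model with an error bound. To our knowledge, both results are new.

Several of our tools come from earlier work. A single sequence is a dnoidal wave, whose stability was established in [10,11] by the energy method [12]. The conserved quantities we use are close to those of Killip, Vişan, and Zhang [13], which Oh and Wang [14] combined with Galilean boosts to bound norms. Koch and Tataru [15] used spectral conserved quantities to prove stability of finitely many solitons on the line. Converting $L^2$ stability into $H^1$ stability by a Miura-type map is an idea of Merle and Vega [16]. Decoupling of fast wave packets over bounded distances appears in [17], and a profile correction for a single damped wave in [18]. Our main additional ingredient is a Lyapunov functional for all $N$ colliding sequences whose bounds are uniform in the spacing.

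Section 2 presents the models and the main theorem. Section 3 treats Kerr nonlinearity alone, and Section 4 adds Raman response and gain-loss. Section 5 contains the conclusions. Appendix A estimates the coupling between the channels.

## 2. The single-field propagation model and the predator-prey model

Let $T$ be the time slot width. All fields are $T$-periodic in $t$, so they describe any loop containing a whole number of slots. We write $\|\cdot\|$ for the $L^2$ norm over one slot, $\langle u,v\rangle=\mathrm{Re}\int\bar uv\,dt$, $M(\psi)=\|\psi\|^2$, $\hat\omega=-i\partial_t$, and $\Delta=\Delta\beta$. The total field obeys

$$
i\partial_z\psi+\partial_t^2\psi+2|\psi|^2\psi=\frac i2\,g(\hat\omega)\psi-\mu\,\psi\,\rho(\hat\omega/\Delta)|\psi|^2 . \tag{1}
$$

Here $\mu=\epsilon_R\Delta$, where $\epsilon_R$ is the Raman coefficient, $\rho$ is the Raman response function, and $g$ is the linear gain-loss. We fix a constant $B$ and make three assumptions.

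**(A1)** The carriers are $\beta_j=\beta_1+(j-1)\Delta$ for $1\le j\le N$, where $\beta_1$ and $\Delta>0$ are integer multiples of $2\pi/T$.

**(A2)** The function $\rho$ and its Lipschitz constant are bounded by $B$. In addition, $\rho(0)=0$ and $\rho(-x)=\overline{\rho(x)}$. We define $f$ by $\mathrm{Im}\,\rho(n)=nf(|n|)$.

**(A3)** The gain-loss is $g=\mu\gamma$, where $\gamma$ is real, $|\gamma|\le B$, and $|\gamma(\omega)-\gamma(\beta_j)|\le B|\omega-\beta_j|/\Delta$ for all $\omega$ and $j$. We set $\gamma_j=\gamma(\beta_j)$.

The triangular Raman approximation is $\rho(x)=ix$ over the transmission band. It gives $f=1$ and the usual term $-\epsilon_R\psi\partial_t|\psi|^2$. A physical response is bounded at high frequencies, as in (A2), whereas the unbounded derivative term can make periodic problems ill-posed [19]. Assumption (A3) allows flat gain windows of width comparable to $\Delta$, with no strong loss between them. The single-fiber coupled model of [4] is obtained by inserting $\psi=\sum_j\psi_j$, using the derivative Raman term, and discarding four-wave mixing.

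An undistorted sequence has the profile

$$
u_\eta(t)=b\,\mathrm{dn}(bt,\kappa),\qquad b=2K(\kappa)/T,\qquad \eta=2K(\kappa)E(\kappa)/T,
$$

where $K$ and $E$ are the complete elliptic integrals. It exists for every $\eta>\eta_*=\pi^2/(2T)$. It satisfies $M(u_\eta)=2\eta$ and $-u_\eta''+\nu u_\eta-2u_\eta^3=0$, where $\nu(\eta)=b^2(2-\kappa^2)$. By the classical expansion of dn, it is exactly a sum $\sum_n\tilde\eta\,\mathrm{sech}[\tilde\eta(t-nT)]$, with $\tilde\eta-\eta$ exponentially small for large $T$. For parameters $\sigma=(\eta_j,\theta_j,y_j)_{j=1}^N$, the undistorted $N$-channel pattern is

$$
S(\sigma)=\sum_{j=1}^Ne^{i\beta_jt}s_j,\qquad s_j=e^{i\theta_j}u_{\eta_j}(t-y_j).
$$

In the slow variable $s=\mu z$, the predator-prey model of [3,4] is

$$
\frac{d\eta_j}{ds}=\eta_j\Lambda_j(\eta),\qquad 
\Lambda_j(\eta)=\gamma_j+\frac4T\sum_{k=1}^N(k-j)f(|k-j|)\eta_k . \tag{2}
$$

**Theorem.** *Fix $N$, $T$, $B$, and a compact interval $I_0\subset(\eta_*,\infty)$. There is a constant $C$, depending only on these, with the following property. Assume (A1)–(A3) and $0\le\mu,\delta\le1$. Let $\eta(s)$ solve (2) and remain in $I_0^N$ for $0\le s\le s_1$, where $s_1=\infty$ is allowed. If $\psi(0)$ is within $L^2$ distance $\delta$ of a pattern with amplitudes $\eta(0)$, then*

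$$
\inf_{\theta,y}\big\|\psi(z)-S(\eta(\mu z),\theta,y)\big\|\le Ce^{C\mu z}\Big(\delta+\mu+\frac1{\Delta}\Big) \tag{3}
$$

*for all $z\ge0$ with $\mu z\le s_1$. In particular, for $\mu=0$ the left side is at most $C(\delta+1/\Delta)$ at every distance.*

The gain in [3,4] is chosen so that $\eta_j=\eta^{(eq)}$ is an equilibrium of (2). Then $\sum_j[\eta_j-\eta^{(eq)}-\eta^{(eq)}\ln(\eta_j/\eta^{(eq)})]$ is conserved [3]. For $T=16$ and $\eta^{(eq)}=1$, we have $\eta_*\approx0.31$, and any orbit on which this sum is below $0.48$ qualifies with $s_1=\infty$. For the initial amplitudes listed in [4], the sum is below $0.02$.

In [4], the stable propagation distance $z_s$ is the distance up to which each $|\psi_j|$ differs from a fitted soliton pattern by less than 5% in $L^2$. Take $\psi_j$ to be the part of $\psi$ in the $j$th frequency band. For small $\delta+\mu+1/\Delta$ and $s_1=\infty$, (3) then gives

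$$
z_s=\infty\quad(\mu=0),\qquad\quad
z_s\ge\frac{1}{C\epsilon_R\Delta}\ln\frac{c}{\delta+\epsilon_R\Delta+1/\Delta}\quad(\mu>0), \tag{4}
$$

with $c>0$ depending only on the same data as $C$.

There is no conflict with the simulations of [4,5]. The instability seen there is growth of the field $\psi_j$ at the frequency $\beta_k$ of another field. In Eq. (1) this is not a separate degree of freedom, because light at frequency $\beta_k$ belongs to channel $k$.

The periodicity of the perturbation cannot be dropped from the all-distance statement. Even a single sequence is unstable to perturbations of period $2T$ [10].

## 3. Transmission in the absence of Raman response and gain-loss

Below, $c$, $C$, and the constants in $O(\cdot)$ and $\lesssim$ depend only on $N,T,B,I_0$. We take $\Delta$ large and $\delta,\mu$ small. The remaining cases are covered at the end of Section 4.

Choose a compact interval $I\subset(\eta_*,\infty)$ containing $I_0$ in its interior. Let $d(\psi)$ be the distance from $\psi$ to the set of patterns with $\eta\in I^N$. Call $\psi$ *admissible* if it lies within a small fixed distance $r$ of a pattern with $\eta\in I_0^N$. Choose $R$ so that all these patterns and admissible fields have norm less than $R/2$.

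### 3.1. A conserved quantity that is insensitive to distant frequencies

For a parameter $a\ge\max(100R^2,2/T)$, consider the Riccati equation

$$
p'+ap=v+\bar vp^2 . \tag{5}
$$

**Lemma 1.** *For $\|v\|<R$, Eq. (5) has a periodic solution $p=p(v)$, smooth in $v$, with $|p|\le1/5$. The functional*

$$
A(v)=\mathrm{Re}\int\bar vp\,dt=a\int\frac{|p|^2}{1+|p|^2}\,dt \tag{6}
$$

*is invariant under translations, phase rotations, and conjugation, and is conserved by (1) when $\mu=0$. Moreover,*

$$
\|p(v)-p(\tilde v)\|+|A(v)-A(\tilde v)|\lesssim\|v-\tilde v\|_{H^{-1}} . \tag{7}
$$

*Both $p$ and $A$ extend to bounded holomorphic maps of independent variables $v,\bar v$ of norm less than $R$, and (7) holds for the extensions, with the differences of both variables on the right.*

*Proof.* The operator $G=(\partial_t+a)^{-1}$ is a convolution whose kernel has $L^2$ norm at most $a^{-1/2}$. Hence $p\mapsto G(v+\bar vp^2)$ is a contraction on the ball $\|p\|_\infty\le2Ra^{-1/2}\le1/5$. By (5), the fixed point is bounded in $H^1$. The symmetries follow from uniqueness. Multiplying (5) by $\bar p/(1+|p|^2)$ and integrating the real part gives the second expression in (6).

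Equation (5) is satisfied by the ratio $\phi_2/\phi_1$ of solutions of the Zakharov–Shabat system

$$
\phi_1'=\tfrac a2\phi_1-\bar v\phi_2,\qquad \phi_2'=v\phi_1-\tfrac a2\phi_2 .
$$

Thus $\exp(aT/2-\int\bar vp\,dt)$ is a Floquet multiplier of this system. The multipliers are conserved by the NLS equation [8,9], so $A$ is conserved. This extends from smooth to $L^2$ solutions by continuity of the flow [20].

Put $w=v-\tilde v$, $\tilde p=p(\tilde v)$, and $q=p-\tilde p$. Then

$$
q=G[\bar v(p+\tilde p)q]+G[w+\bar w\tilde p^2].
$$

The first term has norm at most $\|q\|/25$. The second is $O(\|w\|_{H^{-1}})$, because multiplication by an $H^1$ function is bounded on $H^{-1}$. Also $|A(v)-A(\tilde v)|\le\|v\|\|q\|+C\|w\|_{H^{-1}}\|\tilde p\|_{H^1}$. This proves (7).

The contraction and these estimates do not use the relation between $v$ and $\bar v$. They therefore apply to the holomorphic map $p(v,\bar v)$ and to $A=\frac12\int[\bar v\,p(v,\bar v)+v\,p(\bar v,v)]\,dt$. ∎

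### 3.2. One channel

For $u=u_\eta$, define

$$
L_+=-\partial_t^2+\nu-6u^2,\qquad L_-=-\partial_t^2+\nu-2u^2 .
$$

We use the following facts [10,11]. The operator $L_-$ is nonnegative, with kernel spanned by $u$. The operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by $u'$. Finally, $d\eta/d\nu>0$. By the standard argument [12], they imply

$$
\langle L_+w_1,w_1\rangle+\langle L_-w_2,w_2\rangle\ge c\|w\|_{H^1}^2
\quad\text{for } w=w_1+iw_2\perp u,\ iu,\ u'. \tag{8}
$$

Let $\mathcal M$ be the set of sequences $e^{i\theta}u_\eta(\cdot-y)$ with $\eta\in I$.

**Lemma 2.** *For $a$ large enough, there is a smooth function $\Psi$ such that $h=\Psi\circ A$ and $V_0=M-2h$ have these properties. On $\mathcal M$, we have $h=\eta$, $V_0=0$, and $\nabla V_0=0$. In a fixed $L^2$ neighborhood of the sequences with $\eta\in I_0$,*

$$
V_0(v)\ge c\,\mathrm{dist}(v,\mathcal M)^2 .
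$$

*Proof.* Conservation and phase invariance of $A$ give

$$
\langle\nabla A(v),\,i(v''+2|v|^2v-\nu v)\rangle=0
$$

for smooth $v$. Linearizing at $u$ in the direction $iw$, with $w$ real, gives $\langle\nabla A(u),L_-w\rangle=0$. The function $\nabla A(u)$ is real by conjugation invariance. Hence it is a multiple of $u$.

We now change variables to $Q=ap/\sqrt{1+|p|^2}$. Equation (5) can be solved for $v$:

$$
v=\frac{P-p^2\bar P}{1-|p|^4},\qquad P=p'+ap .
$$

So $v\mapsto Q$ is a diffeomorphism from a neighborhood of $u$ in $L^2$ onto an open subset of $H^1$. It commutes with translations and phase rotations.

Since $p(u)>0$, near $u$ we may write $p=e^{i\varphi}\tan\vartheta$. Then $Q=ae^{i\varphi}\sin\vartheta$, and (5) becomes

$$
v=e^{i\varphi}\Big(\vartheta'+\frac a2\sin2\vartheta+\frac i2\varphi'\tan2\vartheta\Big).
$$

In $|v|^2$, the cross term $a\vartheta'\sin2\vartheta$ is a total derivative. Integrating and using (6), we obtain $aA=\|Q\|^2$ and $a^2(M-aA)=H_a(Q)$, where

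$$
H_a(Q)=\int\big(|Q'|^2-|Q|^4\big)dt+\frac1{a^2}\int\left[\frac{(\mathrm{Re}\,\bar QQ')^2}{1-x}+\frac{(3-4x)(\mathrm{Im}\,\bar QQ')^2}{(1-2x)^2}\right]dt
$$

and $x=|Q|^2/a^2$. As $a\to\infty$, $H_a$ converges to the NLS Hamiltonian in $C^2$ on bounded subsets of $H^1$.

Let $Q_\eta$ correspond to $u_\eta$. The operator $G$ has norm $1/a$ on the algebra $H^1$, so the fixed point equation gives $p(u)=Gu+O(a^{-3})$ in $H^1$, with constants independent of $a$. Since $aGu=u-Gu'$, we get $Q_\eta\to u_\eta$ in $H^1$, uniformly on $I$. The same holds after differentiation in $\eta$. In particular $a\,\partial_\eta A(u_\eta)\to2$.

We may therefore define $\Psi$ by $\Psi(A(u_\eta))=\eta$ and extend it smoothly. Then $V_0=0$ on $\mathcal M$. The gradient $\nabla V_0(u)$ is a multiple of $u$ and is orthogonal to $\partial_\eta u$. Since $\langle u,\partial_\eta u\rangle=1$, it vanishes.

Thus $u$ is a critical point of $M$ at fixed $A$. Equivalently, $Q_\eta$ is a critical point of $H_a+\nu_a\|Q\|^2$ for some multiplier $\nu_a$. Pairing this equation with $Q_\eta$ shows that $\nu_a\to\nu$. The Hessian at $Q_\eta$ therefore converges in norm to $2\,\mathrm{diag}(L_+,L_-)$. By (8), for large $a$ it is coercive on the orthogonal complement of $Q_\eta$, $iQ_\eta$, and $Q_\eta'$. We fix such an $a$. Taylor's formula gives

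$$
H_a(Q)-H_a(Q_\eta)\ge c\inf_{\theta,y}\|Q-e^{i\theta}Q_\eta(\cdot-y)\|_{H^1}^2
$$

for $Q$ near $Q_\eta$ with $\|Q\|=\|Q_\eta\|$.

Given $v$, choose $\eta=h(v)$. Then $A(v)=A(u_\eta)$, so $\|Q\|=\|Q_\eta\|$ and $V_0(v)=a^{-2}[H_a(Q)-H_a(Q_\eta)]$. The claim follows because $Q\mapsto v$ is locally Lipschitz. ∎

### 3.3. $N$ channels

Define

$$
h_j(\psi)=h(e^{-i\beta_jt}\psi),\qquad V(\psi)=M(\psi)-2\sum_{j=1}^Nh_j(\psi).
$$

By Galilean invariance and Lemma 1, these functionals are exactly conserved when $\mu=0$. Their derivatives up to order three are bounded on admissible fields, uniformly in the carriers.

**Lemma 3.** *For admissible $S=S(\sigma)$ and $\psi$:*

*(a) $V(S)$, $h_j(S)-\eta_j$, and their first derivatives in $\sigma$ are $O(\Delta^{-2})$;*

*(b) $\nabla V(S)$ and its first derivatives in $\sigma$ are $O(\Delta^{-1})$ in $L^2$;*

*(c) $c\,d(\psi)^2-C\Delta^{-2}\le V(\psi)\le C[d(\psi)^2+\Delta^{-2}]$.*

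*Proof.* The profiles are smooth, so $M(S)=2\sum_j\eta_j+O(\Delta^{-2})$, also after differentiation in $\sigma$. Appendix A proves the same for $A(e^{-i\beta_jt}S)=A(u_{\eta_j})+O(\Delta^{-2})$. This gives (a).

Cut the frequency axis at the midpoints between the carriers. Let $P_j$ be the $N$ resulting projections, and put $v_j=e^{-i\beta_jt}P_j\psi$. Since $M(\psi)=\sum_jM(v_j)$,

$$
V(\psi)=\sum_jV_0(v_j)+\mathcal C(\psi),\qquad 
\mathcal C(\psi)=2\sum_j\big[h(v_j)-h(e^{-i\beta_jt}\psi)\big]. \tag{9}
$$

The difference $e^{-i\beta_jt}\psi-v_j$ contains only frequencies $|\omega|\ge\Delta/2$. By (7), $A(v_j)-A(e^{-i\beta_jt}\psi)$ is $O(1/\Delta)$ on a complex ball of fixed radius. Cauchy's estimates then show that $\mathcal C$ and its first three derivatives are $O(1/\Delta)$.

For $\psi=S$, we have $v_j=s_j+O(\Delta^{-2})$, also after differentiation in $\sigma$. Since $\nabla V_0(s_j)=0$ for all $\sigma$, (b) follows from (9).

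By (a), $\mathcal C(S)=O(\Delta^{-2})$. Taking $S$ closest to $\psi$ gives $\mathcal C(\psi)=O(\Delta^{-2}+d/\Delta)$. Also $d(\psi)\le\sum_j\mathrm{dist}(v_j,\mathcal M)$. Lemma 2 and Young's inequality now give the lower bound in (c). The upper bound follows from (a), (b), and Taylor's formula. ∎

**Proof of the theorem for $\mu=0$.** As long as $\psi(z)$ is admissible, conservation of $V$ and Lemma 3(c) give $d(\psi(z))\lesssim\delta+1/\Delta$. Conservation of the $h_j$ and Lemma 3(a) show that the closest pattern has amplitudes within $O(\delta+1/\Delta)$ of $\eta(0)$. For small $\delta+1/\Delta$, the field therefore cannot reach the boundary of the admissible set. By continuity, (3) holds for all $z$. ∎

## 4. Transmission with Raman response and gain-loss

We write (1) as

$$
\partial_z\psi=i\partial_t^2\psi+i\mathcal N(\psi)+\mu F(\psi),\qquad
\mathcal N(\psi)=2|\psi|^2\psi,\qquad F(\psi)=\tfrac12\gamma(\hat\omega)\psi+i\psi\rho(\hat\omega/\Delta)|\psi|^2 .
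$$

We will show that, after a correction for the chirp caused by the gain, $V$ changes by only $O(\mu\varepsilon^2)$ per unit distance when the distortion is $O(\varepsilon)$.

### 4.1. Estimates over a unit distance

On $0\le z\le1$, let $\mathcal X=C_zL^2_t\cap L^4_{z,t}$ and $\mathcal D\Phi=\int_0^ze^{i(z-z')\partial_t^2}\Phi(z')\,dz'$. Bourgain's estimates [20] give

$$
\|e^{iz\partial_t^2}v\|_{\mathcal X}\lesssim\|v\|,\qquad \|\mathcal D\Phi\|_{\mathcal X}\lesssim\|\Phi\|_{L^{4/3}_{z,t}} . \tag{10}
$$

Because $\rho$ and $\gamma$ are bounded, $F$ is bounded and Lipschitz from bounded subsets of $\mathcal X$ to $L^{4/3}_{z,t}$, as is $\mathcal N$. The Raman term is a real potential, so $|dM/dz|\le\mu BM$. The $L^2$ theory of [20] thus applies to (1). Solutions are global, and their $\mathcal X$ norms are bounded in terms of the initial norm.

We also use the following consequence of (10). Suppose $\partial_zZ=i\partial_t^2Z+\Phi_1+\Phi_2$, where $|\Phi_1|\le\Xi^2|Z|$ and $\|\Xi\|_{L^4}\lesssim1$. Then

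$$
\|Z\|_{\mathcal X}\lesssim\|Z(0)\|+\|\mathcal D\Phi_2\|_{\mathcal X}. \tag{11}
$$

To see this, split $[0,1]$ into a bounded number of intervals on which $\Xi$ is small in $L^4$, and absorb the $\Phi_1$ term on each in turn.

### 4.2. Averaging over the collisions

A *packet in channel $j$* is a function $\sum_\omega c_\omega(z)e^{i\omega t-i\omega^2z}$ satisfying

$$
|c_\omega|+|\partial_zc_\omega|\lesssim(1+|\omega-\beta_j|)^{-4}.
$$

Any function $e^{i\beta_jt-i\beta_j^2z}\phi(t-2\beta_jz,z)$, with $\phi$ and $\partial_z\phi$ bounded in $C^6_t$, is a packet. We write $\Phi\simeq\tilde\Phi$ when $\|\mathcal D(\Phi-\tilde\Phi)\|_{\mathcal X}\lesssim1/\Delta$.

**Lemma 4.** *If $\Phi=\sum_j\Phi_j$, where $\Phi_j$ is a packet in channel $j$, then*

$$
\mathcal N(\Phi)\simeq\sum_j\Big[2|\Phi_j|^2+\frac4T\sum_{k\ne j}M(\Phi_k)\Big]\Phi_j,\qquad
F(\Phi)\simeq\sum_j\Big[\frac{\gamma_j}2+\frac iT\sum_k\rho(j-k)M(\Phi_k)\Big]\Phi_j . \tag{12}
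$$

*The first relation also holds after linearization in the direction of another sum of packets.*

*Proof.* The gain term is handled directly by (A3). Consider a cubic term with frequencies $\omega_1,\omega_2,\omega_3$ taken from packets in channels $k,l,n$, the second factor being conjugated. Its multiplier is $2$ in $\mathcal N$ and $i\rho((\omega_3-\omega_2)/\Delta)$ in $F$. In $\mathcal D$, it oscillates in $z'$ at the rate

$$
\Omega=2(\omega_1-\omega_2)(\omega_3-\omega_2).
$$

Suppose first that $k,l,n$ are not all equal. If $\Omega\ne0$, both factors have modulus at least $2\pi/T$, and one of them compares different channels. Hence

$$
\frac1{|\Omega|}\lesssim\frac1\Delta(1+|\omega_1-\beta_k|)(1+|\omega_2-\beta_l|)(1+|\omega_3-\beta_n|).
$$

One integration by parts in $z'$ bounds the sum of the moduli of these contributions by $C/\Delta$. This bounds them in $L^\infty$, and so in $\mathcal X$.

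The terms with $\Omega=0$ have $\omega_1=\omega_2$ or $\omega_3=\omega_2$. Those in which two coinciding frequencies come from different channels sum to $O(1/\Delta)$, by the decay of the coefficients. The others give the terms containing $M(\Phi_k)$ in (12). For $F$ we use here that $\rho(0)=0$, and that the Lipschitz bound allows replacing the frequencies in $\rho$ by the carriers with total error $O(1/\Delta)$.

If $k=l=n$, the Kerr term is retained in (12), and the Raman term is $O(1/\Delta)$ by the same Lipschitz bound. The argument is trilinear, so it also proves the linearized relation. ∎

We next solve the averaged equation to first order in $\mu$. Since $\langle u_\eta,\eta\partial_\eta u_\eta-u_\eta/2\rangle=0$, there is a unique real $\chi_\eta\perp u_\eta$, smooth in $t$ and $\eta$, with

$$
L_-\chi_\eta=\eta\,\partial_\eta u_\eta-\tfrac12u_\eta . \tag{13}
$$

Define the chirp correction

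$$
X(\sigma)=i\sum_j\Lambda_j(\eta)\,e^{i\beta_jt+i\theta_j}\chi_{\eta_j}(t-y_j).
$$

Let $\sigma^\mu(z)$ start from $\sigma$ and solve

$$
\frac{d\eta_j}{dz}=\mu\eta_j\Lambda_j,\qquad \frac{dy_j}{dz}=2\beta_j,\qquad
\frac{d\theta_j}{dz}=\nu(\eta_j)-\beta_j^2+\frac8T\sum_{k\ne j}\eta_k+\frac{2\mu}T\sum_k\eta_k\,\mathrm{Re}\,\rho(j-k).
$$

Insert $S^\mu=S(\sigma^\mu)+\mu X(\sigma^\mu)$ into the evolution equation, with $\mathcal N$ and $F$ replaced by the right sides of (12). The real part of the $j$th coefficient in $F$ is $\Lambda_j/2+O(\mu^2)$. Up to $O(\mu^2)$, the $j$th channel equation reduces to

$$
iL_-(u+i\mu\Lambda_j\chi)=\mu\Lambda_j\big(\tfrac12u-\eta_j\partial_\eta u\big),
$$

which holds by (13). Both $S^0$ and $Y=\partial_\mu S^\mu|_{\mu=0}$ are sums of packets. Lemma 4 therefore gives

$$
\partial_zS^0-i\partial_t^2S^0\simeq i\mathcal N(S^0),\qquad
\partial_zY-i\partial_t^2Y\simeq i\mathcal N'(S^0)Y+F(S^0). \tag{14}
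$$

The difference $\sigma^\mu-\sigma^0$ does not depend on the carriers, and the $\sigma$-derivatives of $S$ and $X$ are bounded. Thus, uniformly on $[0,1]$, we have $\sigma^\mu-\sigma^0=O(\mu)$ and $S^\mu=S^0+\mu Y+O(\mu^2)$.

**Lemma 5.** *Let $\psi(0)=S(\sigma)+\mu X(\sigma)+W_0$ be admissible, and suppose $\varepsilon=\|W_0\|+\mu+1/\Delta$ is small. Let $\psi^0$ solve (1) with $\mu=0$ and initial value $S(\sigma)+W_0$. Put $W_1=\psi^0(1)-S^0(1)$. Then*

$$
\|\psi-S^0\|_{\mathcal X}+\|W_1\|\lesssim\varepsilon,\qquad 
\|\psi(1)-S^\mu(1)-W_1\|\lesssim\mu\varepsilon . \tag{15}
$$

*Proof.* By (11) and (14), $\|\psi^0-S^0\|_{\mathcal X}\lesssim\varepsilon$. By (10) and (11), $\|\psi-\psi^0\|_{\mathcal X}\lesssim\mu$. This proves the first bound. Hölder's inequality then shows that both

$$
\mathcal N(\psi)-\mathcal N(\psi^0)-\mathcal N'(S^0)(\psi-\psi^0)\qquad\text{and}\qquad\mu[F(\psi)-F(S^0)]
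$$

are $O(\mu\varepsilon)$ in $L^{4/3}_{z,t}$.

The function $Z=\psi-\psi^0-\mu Y$ vanishes at $z=0$. By (14), it satisfies $\partial_zZ=i\partial_t^2Z+i\mathcal N'(S^0)Z+\Phi_2$ with $\|\mathcal D\Phi_2\|_{\mathcal X}\lesssim\mu\varepsilon$. Estimate (11) gives $\|Z\|_{\mathcal X}\lesssim\mu\varepsilon$. The second bound follows because $\mu^2\le\mu\varepsilon$. ∎

### 4.3. Proof of the theorem

With phases taken modulo $2\pi$ and positions modulo $T$, we have

$$
|\sigma-\sigma'|\lesssim\|S(\sigma)-S(\sigma')\| . \tag{16}
$$

For one channel, this holds because $(\eta,\theta,y)\mapsto e^{i\theta}u_\eta(\cdot-y)$ is an embedding of a compact manifold. For $N$ channels, the cross terms in the squared norm are $O(|\sigma-\sigma'|^2/\Delta)$ and can be absorbed.

At each integer distance $n$, let $S(\sigma_n)$ be a pattern closest to $\psi(n)$. Define

$$
\zeta=\mu+\frac1\Delta,\qquad \varepsilon_n=d(\psi(n))+\zeta,\qquad 
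\phi_n=\psi(n)-\mu X(\sigma_n),\qquad U_n=V(\phi_n)+C_1\zeta^2 .
$$

By Lemma 3(c), we can fix $C_1$ so that $c\varepsilon_n^2\le U_n\le C\varepsilon_n^2$ whenever $\phi_n$ is admissible.

Suppose $\psi(n)$ is sufficiently close to a pattern with amplitudes in $I_0^N$. Apply Lemma 5 on $[n,n+1]$ with $\sigma=\sigma_n$. Write $\sigma^0$ and $\sigma^\mu$ for the parameter values at the end of this step. Conservation along $\psi^0$ gives

$$
V(\phi_n)=V(S(\sigma^0)+W_1),\qquad h_j(\phi_n)=h_j(S(\sigma^0)+W_1).
$$

By (15) and (16), $|\sigma_{n+1}-\sigma^\mu|\lesssim\varepsilon_n$. Replacing $X(\sigma^\mu)$ by $X(\sigma_{n+1})$ in (15), we find

$$
\phi_{n+1}=S(\sigma^\mu)+W_1+O(\mu\varepsilon_n). \tag{17}
$$

Lemma 3(b) gives $\nabla V=O(\varepsilon_n)$ near these fields. So the error term in (17) changes $V$ by $O(\mu\varepsilon_n^2)$. To move from $\sigma^0$ to $\sigma^\mu$, a distance $O(\mu)$, we use Lemma 3(a,b):

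$$
\partial_\sigma\big[V(S(\sigma)+W_1)\big]=\partial_\sigma\big[V(S(\sigma))\big]+\langle W_1,\partial_\sigma\nabla V(S(\sigma))\rangle+O(\|W_1\|^2)=O(\varepsilon_n^2).
$$

Therefore

$$
U_{n+1}\le(1+C\mu)U_n,\qquad\text{and so}\qquad \varepsilon_n\lesssim e^{C\mu n}(\delta+\zeta). \tag{18}
$$

For the amplitudes, put $m_{n,j}=h_j(\phi_n)$. By Lemma 3(a), $m_{n,j}$ is within $O(\varepsilon_n)$ of the $j$th amplitude in $\sigma_n$. The same lemma gives $\partial_\sigma[h_j(S(\sigma)+W_1)-\eta_j]=O(\varepsilon_n)$. Together with (17), this yields

$$
m_{n+1,j}=m_{n,j}+\mu\,m_{n,j}\Lambda_j(m_n)+O(\mu\varepsilon_n).
$$

The values $\eta(\mu n)$ satisfy the same recursion with error $O(\mu^2)$, and $|m_0-\eta(0)|\lesssim\delta+\zeta$. The discrete Gronwall inequality and (18) give

$$
|m_n-\eta(\mu n)|\lesssim e^{C\mu n}(\delta+\zeta). \tag{19}
$$

Estimates (18) and (19) prove (3) at $z=n$, and (15) extends it to intermediate distances. They also keep $\psi(n)$ close to a pattern with amplitudes in $I_0^N$. The induction therefore continues as long as $e^{C\mu n}(\delta+\zeta)$ is below a fixed constant $c_0>0$.

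Once $e^{C\mu z}(\delta+\zeta)\ge c_0$, (3) follows from the bound $\|\psi(z)\|\lesssim e^{B\mu z/2}$ after enlarging $C$. This also covers the cases in which $\delta$, $\mu$, or $1/\Delta$ is not small. ∎

## 5. Conclusions

We studied $N$ periodic soliton sequences in a single fiber, using the propagation equation for the total field. With Kerr nonlinearity alone, the distortion remains $O(\delta+1/\Delta\beta)$ at all distances, for every $N$. The finite stable distances found with coupled-NLS models are therefore not a limitation of the single-field equation for widely spaced channels and perturbations with the period of the sequences.

With delayed Raman response and weak gain-loss, the amplitudes follow the predator-prey model with the error bound (3). The stable distance obeys (4), and the guaranteed number of amplitude oscillations tends to infinity as $\delta+\mu+1/\Delta\beta\to0$. No coupler, sliding gain window, or strong loss is used.

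The constant $C$ was not evaluated, so we do not claim a numerical value of $z_s$ at the parameters $\Delta\beta=15$, $\mu=0.018$ used in [4]. For fixed $\mu>0$, the guaranteed distance is finite. Finally, the theorem concerns one fiber and makes no assertion about arrays of separate waveguides, whose fields are independent.

## Appendix A. The coupling between channels is of second order

We prove that $A(e^{-i\beta_jt}S)-A(u_{\eta_j})$ and its first $\sigma$-derivatives are $O(\Delta^{-2})$.

After a phase rotation, $e^{-i\beta_jt}S=u+w$. Here $u=u_{\eta_j}(t-y_j)$ is real, and $w$ is a sum of smooth envelopes multiplied by $e^{i(\beta_k-\beta_j)t}$ with $k\ne j$. Both $w$ and $\partial_\sigma w$ are $O(1)$ in $L^\infty$ and $O(1/\Delta)$ in $H^{-1}$.

Let $p_0=p(u)$, which is real and smooth, and let $q=p(u+w)-p_0$. Estimate (7) and Cauchy's estimate give

$$
\|q\|+\|\partial_\sigma q\|\lesssim1/\Delta . \tag{A.1}
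$$

By (5),

$$
q'+(a-2up_0)q=w+p_0^2\bar w+2p_0\bar wq+(u+\bar w)q^2 . \tag{A.2}
$$

Expanding the second expression in (6) gives

$$
A(u+w)-A(u)=\mathrm{Re}\int\ell q\,dt+O(\|q\|^2),\qquad \ell=\frac{2ap_0}{(1+p_0^2)^2}.
$$

Since $\int(a-2up_0)\,dt=aT-2A(u)\ge23aT/25$, the equation $-\xi'+(a-2up_0)\xi=\ell$ has a unique smooth real periodic solution. By (A.2),

$$
\mathrm{Re}\int\ell q\,dt=\mathrm{Re}\int\xi\big[w+p_0^2\bar w+(u+\bar w)q^2\big]dt+2\int\xi p_0\,\mathrm{Re}(\bar wq)\,dt .
$$

The terms linear in $w$ and free of $q$ are $O(\Delta^{-2})$ after two integrations by parts. The term containing $q^2$ is $O(\|q\|^2)$.

For the last integral, solve (A.2) and its conjugate for $\bar w$:

$$
\bar w=\frac{\bar q'-p_0^2q'}{1-p_0^4}+O(|q|).
$$

It follows that

$$
\mathrm{Re}(\bar wq)=\frac{(|q|^2)'-p_0^2\,(\mathrm{Re}\,q^2)'}{2(1-p_0^4)}+O(|q|^2).
$$

One integration by parts bounds the last integral by $C\|q\|^2$.

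We have expressed $A(u+w)-A(u)$ through two kinds of terms. The first are oscillatory integrals of smooth functions. The second are integrals of expressions at least quadratic in $q$ and $\bar q$, whose coefficients are bounded together with their $\sigma$-derivatives. By (A.1), both kinds and their first $\sigma$-derivatives are $O(\Delta^{-2})$. ∎
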